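\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\USp}{\mathrm{USp}}
\newcommand{\soe}{\mathrm{SO(even)}}
\newcommand{\soo}{\mathrm{SO(odd)}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[The limits of $n$-level densities]{On the limits of $n$-level densities in bounding the order of vanishing at the central point}
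\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under the Generalized Riemann Hypothesis, the $1$-level density with Fourier support in $(-1,1)$ bounds the average analytic rank of the quadratic twists of a modular form by $3/2$. It also shows that at least $1/4$ of the even twists and $3/4$ of the odd twists have minimal rank. We prove that none of these constants can be improved using the $n$-level densities of total support less than $1$, even if all $n$ are used together. More generally, for every integer $r\ge2$ we determine the largest average order of vanishing compatible with all orthogonal or symplectic $n$-level densities of total support less than $2/r$. The extremal examples are explicit random orthogonal matrices of finite order whose trace moments agree exactly with those of Haar measure. Conversely, we show that a suitable upper bound for the variance of a single linear statistic, with support arbitrarily little beyond $[-1/2,1/2]$, would improve all three constants.
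\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Historical Perspectives}

Goldfeld \cite{Go} conjectured that the quadratic twists of an elliptic curve have average analytic rank $1/2$. Assuming the Generalized Riemann Hypothesis (GRH), Heath-Brown \cite{HB} proved that the average is at most $3/2$ for each sign of the functional equation. Hence at least $1/4$ of the even twists have rank $0$, and at least $3/4$ of the odd twists have rank $1$. In the language of Katz-Sarnak \cite{KS1,KS2}, these bounds come from the $1$-level density of the low-lying zeros, for test functions with Fourier support in $(-1,1)$. The method applies to any fixed newform with trivial character, and the same constant $1/4$ appears in the work of Radziwi{\l}{\l}-Soundararajan \cite{RS} on the distribution of central values. For elliptic curves there are also powerful algebraic methods, see Smith \cite{Sm}. Our subject is what the statistics of the zeros can prove.

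The best use of the $1$-level density is well understood; see Iwaniec-Luo-Sarnak \cite[Appendix A]{ILS} and Carneiro-Chirre-Milinovich \cite{CCM}. However, the arithmetic that gives the $1$-level density with support in $(-\sigma,\sigma)$ often gives the $n$-level density in the region $|u_1|+\cdots+|u_n|<\sigma$ for every $n$. For families of quadratic twists this was developed by Rubinstein \cite{Ru}, Gao \cite{Gao} and Entin-Roditty-Gershon-Rudnick \cite{ERR}. Such information is known to be useful for high orders of vanishing: Hughes-Miller \cite{HM} and Li-Miller \cite{LM} used higher-order statistics to improve the $1$-level bounds for newforms. It can also detect that multiplicities are integers, which the $1$-level density cannot. One is thus led to ask whether the higher densities improve the average rank, or the proportion of non-vanishing, for quadratic twists. We show that they do not.

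The closest earlier work concerns the Riemann zeta function. Lagarias-Rodgers \cite{LR} and Tao \cite{Tao} showed that the known correlations of its zeros are consistent with the Alternative Hypothesis, under which normalized gaps are half-integers. Tao's example samples the eigenvalue density of the unitary group at roots of unity, and we borrow this idea. Sampling at elements of finite order is also familiar from cubature on compact groups \cite{MP}. The examples of \cite{LR,Tao} have unitary symmetry, simple points and half the mean spacing. Our problem requires a fixed root number, multiple points, and a lattice at least as coarse as the mean spacing.

\subsection{Number theory setup}

Let $\mathcal F_1,\mathcal F_2,\dots$ be finite sets of self-dual $L$-functions satisfying GRH. Choose an element of $\mathcal F_j$ at random and rescale the ordinates of its zeros to have mean spacing $1$ near the central point. This gives a random locally finite multiset $\Gamma_j\subset\R$, symmetric about $0$. The multiplicity $m(\Gamma_j)$ of the point $0$ is the order of vanishing. From now on we allow $\Gamma_j$ to be an arbitrary random symmetric multiset.

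Let $\mathcal S_\sigma(\R^n)$ be the space of Schwartz functions whose Fourier transform has compact support in $\{|u_1|+\cdots+|u_n|<\sigma\}$. For a Schwartz function $\Phi$ on $\R^n$, put
\begin{equation}\label{eq:D}
D(\Gamma;\Phi)\ :=\ \sum_{\gamma_1,\dots,\gamma_n\in\Gamma}\Phi(\gamma_1,\dots,\gamma_n).
\end{equation}
We always assume that these sums converge absolutely in expectation. The $n$-level density is usually defined by a sum over indices that are distinct up to sign. Inclusion-exclusion passes between that sum and \eqref{eq:D} through the substitutions $x_i=\pm x_k$ and $x_i=0$. These preserve the spaces $\mathcal S_\sigma$, so the two conventions carry the same information.

\subsection{Random matrix theory setup}

For $U$ in the orthogonal group $\OO(N)$, let $\Gamma(U)$ be the multiset of numbers $N\theta/2\pi$, where $\theta$ runs over all real numbers such that $e^{i\theta}$ is an eigenvalue of $U$. Then $m(U):=m(\Gamma(U))$ is the multiplicity of the eigenvalue $1$. Its parity distinguishes the two components of $\OO(N)$, which we call $\OO^{\rm ev}(N)$ and $\OO^{\rm odd}(N)$. Thus $\OO^{\rm ev}(2k)=\SO(2k)$ and $\OO^{\rm odd}(2k+1)=\SO(2k+1)$.

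For $G=\soe$, $\soo$ or $\OO$, let $G(N)$ be $\OO^{\rm ev}(N)$, $\OO^{\rm odd}(N)$ or $\OO(N)$ respectively, with Haar probability measure. The Katz-Sarnak prediction \cite{KS1} for the average of \eqref{eq:D} is
\begin{equation}
W_G(\Phi)\ :=\ \lim_{N\to\infty}\int_{G(N)}D(\Gamma(U);\Phi)\,dU .
\end{equation}
The prediction $W_{\USp}$ is obtained from $W_{\soo}$ by deleting one point at the origin. Indeed, the spectrum of a Haar element of $\OO^{\rm odd}(2k+2)$ is distributed as that of a Haar element of $\USp(2k)$ together with $\pm1$.

\begin{defn}
A \emph{model of type $G$ and range $\sigma$} is a sequence $(\Gamma_j)$ of random symmetric multisets with the following two properties.
\begin{enumerate}
\item The multiplicity $m(\Gamma_j)$ is always even if $G=\soe$ or $\USp$, and always odd if $G=\soo$.
\item For every $n\ge1$ and every $\Phi\in\mathcal S_\sigma(\R^n)$,
\begin{equation}\label{eq:model}
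\lim_{j\to\infty}\E\,D(\Gamma_j;\Phi)\ =\ W_G(\Phi).
\end{equation}
\end{enumerate}
\end{defn}

Let $m_G=1$ for $G=\soo$, and $m_G=0$ otherwise. The best bounds that follow from GRH, the root number and the densities of range $\sigma$ are
\begin{equation}
A_G(\sigma)\ :=\ \sup\ \limsup_{j\to\infty}\E\,m(\Gamma_j),\qquad
P_G(\sigma)\ :=\ \inf\ \liminf_{j\to\infty}\PP\big(m(\Gamma_j)=m_G\big),
\end{equation}
where the supremum and infimum are over all models of type $G$ and range $\sigma$.

\subsection{Main Results}

We first treat the range that arises for quadratic twists of a modular form.

\begin{thm}\label{thm:main}
We have
\begin{equation}
A_{\soe}(1)\ =\ A_{\soo}(1)\ =\ \frac32,\qquad P_{\soe}(1)\ =\ \frac14,\qquad P_{\soo}(1)\ =\ \frac34 .
\end{equation}
Moreover $A_{\USp}(1)=1/2$ and $P_{\USp}(1)=3/4$. For each type, both values are attained by one model supported on $\Z$.
\end{thm}

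Quadratic twists of size $X$ of an $L$-function of degree $r$ have conductor about $X^r$. Sums over primes of total length $X^2$ then correspond to the range $2/r$. We solve the average rank problem in all these ranges with $r\ge2$.

\begin{thm}\label{thm:general}
For every integer $r\ge2$,
\begin{equation}
A_{\soe}(2/r)\ =\ A_{\soo}(2/r)\ =\ \frac{r+1}2,\qquad A_{\USp}(2/r)\ =\ \frac{r-1}2 .
\end{equation}
For $r=2,3,4$ we have $P_{\soo}(2/r)=P_{\USp}(2/r)=(5-r)/4$. For the non-split orthogonal type, $A_{\OO}(2/r)=(r+1)/2$ for every integer $r\ge1$.
\end{thm}

These theorems come from identities that hold exactly for matrices of finite size. For a partition $\mu=(\mu_1,\mu_2,\dots)$ of size $|\mu|$, write $p_\mu(U):=\prod_i\Tr U^{\mu_i}$. The most important case is the following.

\begin{thm}\label{thm:finite}
Let $K\ge3$ be odd. There is a random matrix $U\in\SO(2K)$ with $U^{2K}=I$ such that
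\begin{equation}\label{eq:finite}
\E\,p_\mu(U)\ =\ \int_{\SO(2K)}p_\mu\qquad\text{for all }|\mu|<2K,
\end{equation}
and
\begin{equation}\label{eq:finiteprob}
\PP\big(\det(I-U)\ne0\big)\ =\ \frac14+\frac1{4K}.
\end{equation}
No random matrix in $\SO(2K)$ satisfying \eqref{eq:finite} has a smaller probability of non-vanishing.
\end{thm}

Our last result identifies an estimate that would pass the barrier. Put $s(x):=\sin(\pi x)/(\pi x)$.

\begin{thm}\label{thm:variance}
Let $G=\soe$ or $\soo$. Suppose that $m(\Gamma_j)$ has the corresponding parity and that \eqref{eq:model} holds for $n=1$ and $\sigma=1$. Let $w$ be a real even Schwartz function with $w(0)=1$. If
\begin{equation}\label{eq:varhyp}
\limsup_{j\to\infty}\ \Var D(\Gamma_j;sw)\ <\ \frac34,
\end{equation}
then $\limsup_j\E\,m(\Gamma_j)<3/2$. Consequently $\liminf_j\PP(m(\Gamma_j)=m_G)$ exceeds $1/4$ for $\soe$ and $3/4$ for $\soo$. The constant $3/4$ in \eqref{eq:varhyp} cannot be increased.
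\end{thm}

The Fourier support of $sw$ can be taken to be an arbitrarily small neighborhood of $[-1/2,1/2]$, with predicted variance arbitrarily close to $1/2$; see Remark \ref{rem:variance}.

\subsection{Applications}

Theorem \ref{thm:main} shows that the bounds of \cite{HB} cannot be improved by any argument whose only inputs are GRH, the root number and the $n$-level densities of total support less than $1$. This covers every choice of test functions, every combination of moments, and every use of the integrality of multiplicities. In Appendix \ref{app:central} we show that the ensemble of Theorem \ref{thm:finite} also has the correct first moment of central values and, asymptotically, the correct second moment. The latter is the analogue of the theorem of Li \cite{Li}. The case $r=1$ of Theorem \ref{thm:general} shows that the densities of range $2$ cannot give an average rank below $1$ in an orthogonal family that is not split by sign.

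These are theorems about the limits of a method. We prove no new bound for a family of $L$-functions, and we do not verify \eqref{eq:varhyp} for quadratic twists. We also do not determine $A_G(\sigma)$ when $2/\sigma\notin\Z$. For $0<\sigma\le1$ and orthogonal $G$, Lemma \ref{lem:upper} and Theorem \ref{thm:general} with $r=\lfloor2/\sigma\rfloor$ give
\begin{equation}
\frac1\sigma\ <\ A_G(\sigma)\ \le\ \frac1\sigma+\frac12 .
\end{equation}

\subsection{Proof sketch and structure of the paper}

The trace moments of $\SO(2K)$ are Gaussian in degrees below $2K$. The same is true of the much smaller group $\OO(K)$, because the first non-Gaussian terms of its two components cancel (compare \cite{HM}). So half of the eigenvalues suffice to produce all the required fluctuations. We freeze the other half at the vertices of a regular polygon, and orient the polygon so that the determinant is constant.

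The matrix of Theorem \ref{thm:finite} is
\begin{equation}\label{eq:U}
U\ =\ \pm\,(V\oplus C).
\end{equation}
Here the sign is uniformly random, $C$ is the permutation matrix of a $K$-cycle, and $V\in\SO(K)$ is drawn from the Weyl density restricted to the $2K$-th roots of unity. This restriction changes the averages of certain irreducible characters. The key point is that the relevant characters are indexed by hooks which cannot occur in an even tensor power of degree below $2K$. The random sign removes the odd degrees.

Section \ref{sec:prelim} collects the facts that we need. In Section \ref{sec:assuming} we prove Theorems \ref{thm:main}--\ref{thm:finite} assuming two propositions about $V$, which are proved in Section \ref{sec:props}. Section \ref{sec:variance} proves Theorem \ref{thm:variance}, and Appendix \ref{app:central} treats the central values.

\section{Preliminaries}\label{sec:prelim}

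\subsection{Notations and Conventions}

We use the Fourier transform $\widehat\Phi(u)=\int\Phi(x)e^{-2\pi i x\cdot u}\,dx$. The number of non-zero parts of a partition $\lambda$ is $\ell(\lambda)$, and $\I[\,\cdot\,]$ is the indicator of a statement. Throughout, $K=2a+1\ge3$ is odd and
\begin{equation}
\rho_j\ :=\ a-j+\tfrac12\quad(1\le j\le a),\qquad\text{so that}\quad 2\rho_j=K-2j .
\end{equation}

Fix smooth even functions $\widehat g_\nu\ge0$ of integral $1$, compactly supported in $(-1/2,1/2)$, that tend to the indicator of $[-1/2,1/2]$ in $L^2$ as $\nu\to\infty$. Their inverse transforms $g_\nu$ are real and satisfy
\begin{equation}\label{eq:gnu}
g_\nu(0)=1,\qquad g_\nu^2\in\mathcal S_1(\R),\qquad \int_\R g_\nu^2\to1,\qquad g_\nu\to s\ \text{ uniformly on }\R .
\end{equation}

\subsection{Random Matrix Preliminaries}

Let $Z_1,Z_2,\dots$ be independent standard real Gaussians, let $\eta_k:=\I[k\text{ even}]$, and put
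\begin{equation}
\g(\mu)\ :=\ \E\prod_i\big(\sqrt{\mu_i}\,Z_{\mu_i}+\eta_{\mu_i}\big).
\end{equation}
If $|\mu|$ is odd then some odd part occurs an odd number of times, so $\g(\mu)=0$.

\begin{lem}\label{lem:gauss}
The Haar average of $p_\mu$ over $\OO(N)$ equals $\g(\mu)$ when $|\mu|\le2N$. Its average over either component of $\OO(N)$ equals $\g(\mu)$ when $|\mu|\le N-1$.
\end{lem}

\begin{proof}
These identities are due to Diaconis-Shahshahani \cite{DS} in a smaller range. The stated range is due to Stolz \cite{St} for $\OO(N)$ and to Hughes-Rudnick \cite{HR} for $\SO(N)$. The other component follows by subtraction.
\end{proof}

For $\theta\in\R^a$ let $V(\theta)\in\SO(K)$ be the block diagonal rotation with eigenvalues $1,e^{\pm i\theta_1},\dots,e^{\pm i\theta_a}$. For $l\in(\Z+\frac12)^a$ put
\begin{equation}
\Delta_l(\theta)\ :=\ \det\big(2\sin(l_i\theta_j)\big)_{1\le i,j\le a}.
\end{equation}
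The irreducible characters $\chi_\lambda$ of $\SO(K)$ are indexed by the partitions with at most $a$ parts. Weyl's character formula \cite[Lecture 24]{FH} states that
\begin{equation}\label{eq:weyl}
\chi_\lambda(V(\theta))\,\Delta_\rho(\theta)\ =\ \Delta_{\lambda+\rho}(\theta).
\end{equation}
We also use the Cauchy-Binet identity: for functions $f_i,h_i$ on a finite set $\Omega$,
\begin{equation}\label{eq:CB}
\sum_{\theta\in\Omega^a}\det\big(f_i(\theta_j)\big)\det\big(h_i(\theta_j)\big)\ =\ a!\,\det\Big(\sum_{t\in\Omega}f_i(t)h_j(t)\Big).
\end{equation}

\subsection{Densities and traces}

For $U\in\OO(N)$ and a Schwartz function $\Phi$ on $\R^n$, Poisson summation in each variable gives
\begin{equation}\label{eq:poisson}
D(\Gamma(U);\Phi)\ =\ \frac1{N^n}\sum_{k\in\Z^n}\widehat\Phi\Big(\frac kN\Big)\prod_{i=1}^n\Tr U^{|k_i|}.
\end{equation}
With Lemma \ref{lem:gauss} this yields the familiar formula
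\begin{equation}\label{eq:onelevel}
W_G(\phi)\ =\ \widehat\phi(0)+\tfrac12\phi(0).
\end{equation}
It holds for $\phi\in\mathcal S_1(\R)$ when $G=\soe$ or $\soo$, and for $\phi\in\mathcal S_2(\R)$ when $G=\OO$.

Adding a point at the origin turns the models of type $\USp$ into the models of type $\soo$ with the same range, and deleting it reverses this. Hence
\begin{equation}\label{eq:sp}
A_{\USp}(\sigma)=A_{\soo}(\sigma)-1,\qquad P_{\USp}(\sigma)=P_{\soo}(\sigma),
\end{equation}
and we need only consider the orthogonal types. We recall the classical bounds.

\begin{lem}\label{lem:upper}
Let $G=\soe$ or $\soo$ with $\sigma\le1$, or let $G=\OO$ with $\sigma\le2$. If \eqref{eq:model} holds for $n=1$, then
\begin{equation}
\limsup_{j\to\infty}\E\,m(\Gamma_j)\ \le\ \frac1\sigma+\frac12 .
\end{equation}
Further, if $m$ is a random variable with values in $\{m_G,m_G+2,m_G+4,\dots\}$, then
\begin{equation}\label{eq:markov}
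\PP(m=m_G)\ \ge\ 1-\tfrac12(\E\,m-m_G),
\end{equation}
with equality when $m\le m_G+2$ always.
\end{lem}

\begin{proof}
The function $\phi(x)=g_\nu(\sigma x)^2$ is non-negative, lies in $\mathcal S_\sigma(\R)$ and has $\phi(0)=1$. Thus $m(\Gamma_j)\le D(\Gamma_j;\phi)$. Apply \eqref{eq:onelevel} and let $\nu\to\infty$. For \eqref{eq:markov}, take expectations in $\I[m\ne m_G]\le(m-m_G)/2$.
\end{proof}

\section{Proof of Theorems \ref{thm:main}--\ref{thm:finite} assuming Propositions \ref{prop:law} and \ref{prop:moments}}\label{sec:assuming}

\subsection{The discrete ensemble}

Let $\Omega:=\{\pi k/K:\ 0\le k<2K\}$. Give $\theta\in\Omega^a$ the mass
\begin{equation}\label{eq:law}
\frac{\Delta_\rho(\theta)^2}{a!\,(4K)^a},
\end{equation}
and write $V=V(\theta)$. Clearly $V^{2K}=I$. The next two propositions are proved in Section \ref{sec:props}.

\begin{prop}\label{prop:law}
The masses \eqref{eq:law} sum to $1$. Almost surely, $1$ is a simple eigenvalue of $V$ and $-1$ has multiplicity $2\kappa$ with $\kappa\in\{0,1\}$. Moreover $\PP(\kappa=1)=a/K$.
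\end{prop}

\begin{prop}\label{prop:moments}
Suppose that $|\mu|$ is even and less than $2K$, or that $|\mu|$ is odd and at most $K$. Then
\begin{equation}
\E\,p_\mu(V)\ =\ \int_{\SO(K)}p_\mu .
\end{equation}
\end{prop}

\subsection{Adding the frozen eigenvalues}

Let $C$ be the permutation matrix of a $K$-cycle, so that $\Tr C^k=K\cdot\I[K\mid k]$. The number $1$ is a simple eigenvalue of $C$. Since $K$ is odd, it is not an eigenvalue of $-C$.

Fix $r\ge1$. Let $(\epsilon,b)$ be a random pair, independent of $V$, such that
\begin{equation}\label{eq:pair}
\PP(\epsilon=1)=\PP(\epsilon=-1)=\tfrac12,\qquad b\in\{0,1,\dots,r-1\},\qquad \E\,b=\frac{r-1}2 .
\end{equation}
We allow $b$ to depend on $\epsilon$. Define
\begin{equation}\label{eq:Ugeneral}
U\ :=\ \epsilon V\ \oplus\ C^{\oplus b}\ \oplus\ (-C)^{\oplus(r-1-b)}\ \in\ \OO(rK).
\end{equation}
Then $U^{2K}=I$, so $\Gamma(U)\subset\frac r2\Z$. By Proposition \ref{prop:law},
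\begin{equation}\label{eq:mult}
m(U)\ =\ \begin{cases}b+1&\text{if }\epsilon=1,\\ b+2\kappa&\text{if }\epsilon=-1,\end{cases}
\end{equation}
and therefore
\begin{equation}\label{eq:mean}
\E\,m(U)\ =\ \frac{r-1}2+\frac12+\frac aK\ =\ \frac{r+1}2-\frac1{2K}.
\end{equation}

\begin{lem}\label{lem:match}
We have $\E\,p_\mu(U)=\g(\mu)$ whenever $|\mu|<2K$.
\end{lem}

\begin{proof}
Put $\xi:=K(2b-r+1)$, so that $\E\,\xi=0$. For $1\le k<2K$,
\begin{equation}\label{eq:traceU}
\Tr U^k\ =\ \epsilon^k\Tr V^k+\xi\cdot\I[k=K].
\end{equation}

We first claim that $\E\,p_\mu(\epsilon V)=\g(\mu)$. If $|\mu|$ is odd, both sides vanish. If $|\mu|$ is even, Proposition \ref{prop:moments} shows that the left side is the average of $p_\mu$ over $\SO(K)$. Since $\OO(K)=\pm\SO(K)$, this is also its average over $\OO(K)$, which is $\g(\mu)$ by Lemma \ref{lem:gauss}.

By \eqref{eq:traceU}, the claim proves the lemma unless $\mu$ has a part equal to $K$. In that case there is exactly one such part, and the other parts form a partition $\mu'$ with $|\mu'|<K$. Then
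\begin{equation}
\E\,p_\mu(U)\ =\ \g(\mu)+\E\big[\xi\,\epsilon^{|\mu'|}\big]\cdot\E\,p_{\mu'}(V).
\end{equation}
If $|\mu'|$ is even, the first factor of the last term is $\E\,\xi=0$. If $|\mu'|$ is odd, the second factor is $\g(\mu')=0$, by Proposition \ref{prop:moments} and Lemma \ref{lem:gauss} for $\SO(K)$.
\end{proof}

\subsection{Fixing the root number}\label{sec:parity}

Let $r\ge2$. By \eqref{eq:mult}, $m(U)$ is always even if $b$ is odd when $\epsilon=1$ and even when $\epsilon=-1$. It is always odd if these parities are exchanged. Either pattern is compatible with \eqref{eq:pair}, as follows.
\begin{enumerate}
\item If $r$ is even, let $b$ be whichever of $r/2-1$ and $r/2$ has the parity required by $\epsilon$.
\item If $r$ is odd, put $h=(r-1)/2\ge1$. For the sign that requires the parity of $h$, let $b=h$. For the other sign, let $b$ be $h-1$ or $h+1$ with equal probability.
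\end{enumerate}
We record four cases, in each of which $m(U)\le m_G+2$.
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c|c}
G&r&b\text{ when }\epsilon=1&b\text{ when }\epsilon=-1&\text{values of }m(U)\\ \hline
\soe&2&1&0&0,\ 2\\
\soo&2&0&1&1,\ 3\\
\soo&3&0\text{ or }2&1&1,\ 3\\
\soo&4&2&1&1,\ 3
\end{array}
\end{equation}

\subsection{Concluding the proofs}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:general}]
If $G=\soe$ or $\soo$, let $r\ge2$ and choose $(\epsilon,b)$ as in Section \ref{sec:parity}. If $G=\OO$, let $r\ge1$ and choose any pair satisfying \eqref{eq:pair}. Let $U_K$ be the matrix \eqref{eq:Ugeneral}, and put $N=rK$.

For $|\mu|<2K$, Lemma \ref{lem:gauss} shows that the average of $p_\mu$ over $G(N)$ is $\g(\mu)$. By Lemma \ref{lem:match} it therefore equals $\E\,p_\mu(U_K)$. If $\Phi\in\mathcal S_{2/r}(\R^n)$, then every non-zero term of \eqref{eq:poisson} has
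\[
|k_1|+\cdots+|k_n|\ <\ 2N/r\ =\ 2K .
\]
The factors with $k_i=0$ equal $N$ for every matrix. Hence
\begin{equation}
\E\,D(\Gamma(U_K);\Phi)\ =\ \int_{G(N)}D(\Gamma(U);\Phi)\,dU
\end{equation}
for every $n$, every such $\Phi$ and every odd $K\ge3$. So $(\Gamma(U_K))_K$ is a model of type $G$ and range $2/r$.

Letting $K\to\infty$ in \eqref{eq:mean} gives $A_G(2/r)\ge(r+1)/2$, and Lemma \ref{lem:upper} gives the reverse inequality. For the split types that lemma also gives
\begin{equation}
P_G(2/r)\ \ge\ 1-\frac12\Big(\frac{r+1}2-m_G\Big).
\end{equation}
In the four cases of \eqref{eq:table} our model has equality in \eqref{eq:markov}, so it attains this bound. The values are $1/4$ for $\soe$ with $r=2$, and $(5-r)/4$ for $\soo$. When $r=2$ the model is supported on $\Z$. The symplectic statements follow from \eqref{eq:sp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
The first row of \eqref{eq:table} is the matrix \eqref{eq:U}, which lies in $\SO(2K)$. Lemmas \ref{lem:gauss} and \ref{lem:match} give \eqref{eq:finite}. We have $m(U)=0$ exactly when $\epsilon=-1$ and $\kappa=0$. This has probability $\frac12(1-a/K)$, which is \eqref{eq:finiteprob}.

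Now let $U'\in\SO(2K)$ be any random matrix satisfying \eqref{eq:finite}. The Fej\'er kernel
\[
\sum_{|k|<2K}\frac{2K-|k|}{4K^2}\,e^{ikt}
\]
is non-negative and equals $1$ at $t=0$. Summing it over the eigenangles of $U'$ gives
\begin{equation}
\E\,m(U')\ \le\ 1+2\sum_{k=1}^{2K-1}\frac{2K-k}{4K^2}\,\eta_k\ =\ \frac32-\frac1{2K}.
\end{equation}
By \eqref{eq:markov}, $\PP(m(U')=0)\ge\frac14+\frac1{4K}$.
\end{proof}

\section{Proof of Propositions \ref{prop:law} \& \ref{prop:moments}}\label{sec:props}

\subsection{Discrete orthogonality: Proof of Proposition \ref{prop:law}}

If $x,y\in\Z+\frac12$, then $x\pm y$ are integers and $2\sin(xt)\sin(yt)=\cos((x-y)t)-\cos((x+y)t)$. Hence
\begin{equation}\label{eq:orth}
\frac1{4K}\sum_{t\in\Omega}2\sin(xt)\cdot2\sin(yt)\ =\ B(x,y)\ :=\ \I[2K\mid x-y]-\I[2K\mid x+y].
\end{equation}
Since $0<\rho_j<K/2$, the matrix $(B(\rho_i,\rho_j))$ is the identity. By \eqref{eq:CB}, the masses \eqref{eq:law} sum to $1$.

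The determinant $\Delta_\rho(\theta)$ vanishes if some $\theta_j$ is $0$, or if two of the $\theta_j$ are equal. So almost surely $1$ is a simple eigenvalue of $V$, and at most one $\theta_j$ equals $\pi$. Finally, apply \eqref{eq:CB} with $\Omega\setminus\{\pi\}$ in place of $\Omega$. With $v_i:=\sin(\pi\rho_i)=\pm1$ we obtain
\begin{equation}
\PP(\kappa=0)\ =\ \det\Big(I-\frac1K\,vv^{T}\Big)\ =\ 1-\frac aK .
\end{equation}
This proves Proposition \ref{prop:law}. \qed

\subsection{The characters with non-zero average}

Every non-trivial irreducible character has Haar average zero. We now find those of small size for which the discrete average can differ from this.

\begin{lem}\label{lem:hooks}
Suppose that $0<|\lambda|<2K$ and $\E\,\chi_\lambda(V)\ne0$. Then, for some $1\le j\le a$, the partition $\lambda$ is the hook $(K+j+1,1^{j-1})$. In particular
\begin{equation}\label{eq:hook}
|\lambda|\ =\ K+2\,\ell(\lambda).
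\end{equation}
\end{lem}

\begin{proof}
Put $l=\lambda+\rho$. By \eqref{eq:weyl}, \eqref{eq:CB} and \eqref{eq:orth},
\begin{equation}
\E\,\chi_\lambda(V)\ =\ \det\big(B(l_i,\rho_j)\big)_{1\le i,j\le a}.
\end{equation}
If this is non-zero, there is a permutation $\tau$ with $l_i\equiv\pm\rho_{\tau(i)}\pmod{2K}$ for every $i$. As $l_i>0$ and $0<\rho_{\tau(i)}<K/2$, one of the following holds:
\[
l_i=\rho_{\tau(i)},\qquad l_i=2K-\rho_{\tau(i)},\qquad l_i\ge2K+\rho_{\tau(i)} .
\]
The difference $l_i-\rho_{\tau(i)}$ is accordingly $0$, or $K+2\tau(i)$, or at least $2K$. These differences sum to $|\lambda|$, which lies strictly between $0$ and $2K$. Hence the third case never occurs, and the second occurs for exactly one $i$.

Let $j=\tau(i)$ for that index. The entries of $l$ are then $2K-\rho_j$ and the $\rho_k$ with $k\ne j$. Since $l$ is decreasing,
\[
l\ =\ (2K-\rho_j,\ \rho_1,\dots,\rho_{j-1},\ \rho_{j+1},\dots,\rho_a).
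\]
Subtracting $\rho$ gives $\lambda_1=2K-\rho_j-\rho_1=K+j+1$, followed by $j-1$ parts equal to $1$.
\end{proof}

\subsection{A parity obstruction in tensor powers}

The next lemma is part of the classical representation theory of the orthogonal group. We include a short proof.

\begin{lem}\label{lem:parity}
Suppose that $\chi_\lambda$ occurs in the representation $(\C^K)^{\otimes d}$ of $\SO(K)$. Then $d\ge|\lambda|$. If moreover $d\not\equiv|\lambda|\pmod2$, then
\begin{equation}\label{eq:paritybound}
d\ \ge\ |\lambda|+K-2\,\ell(\lambda).
\end{equation}
\end{lem}

\begin{proof}
Let $e_1,\dots,e_a$ be the standard basis of $\Z^a$. Expanding the determinant and using $2\cos t\,\sin(xt)=\sin((x+1)t)+\sin((x-1)t)$, we find
\[
\Tr V(\theta)\cdot\Delta_l\ =\ \Delta_l+\sum_{i=1}^a\big(\Delta_{l+e_i}+\Delta_{l-e_i}\big).
\]
Take $l=\alpha+\rho$ for a partition $\alpha$. A term whose index has two equal entries vanishes. If $\alpha_a=0$, then $l_a=1/2$ and $\Delta_{l-e_a}=-\Delta_l$. By \eqref{eq:weyl} it follows that
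\begin{equation}\label{eq:pieri}
\Tr\cdot\,\chi_\alpha\ =\ \I[\alpha_a>0]\,\chi_\alpha+\sum_\beta\chi_\beta,
\end{equation}
where $\beta$ runs over the partitions with at most $a$ parts that differ from $\alpha$ by one box.

Thus $\chi_\lambda$ occurs in the $d$-th tensor power only if there is a walk of $d$ steps from the empty partition to $\lambda$ of the following kind. Each step adds a box, removes a box, or pauses, and a pause is allowed only at a partition with exactly $a$ non-zero parts. This gives $d\ge|\lambda|$.

If $d\not\equiv|\lambda|\pmod 2$, the walk must pause at some partition $\alpha$. It takes at least $|\alpha|$ steps to reach $\alpha$, and at least $\sum_i|\alpha_i-\lambda_i|$ steps to go from $\alpha$ to $\lambda$. Hence
\[
d\ \ge\ 1+\sum_{i=1}^a\big(\alpha_i+|\alpha_i-\lambda_i|\big).
\]
The summand is at least $\lambda_i$ when $i\le\ell(\lambda)$. It equals $2\alpha_i\ge2$ when $i>\ell(\lambda)$. So $d\ge1+|\lambda|+2(a-\ell(\lambda))$, which is \eqref{eq:paritybound}.
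\end{proof}

\subsection{Proof of Proposition \ref{prop:moments}}

Let $d=|\mu|$. We have $p_\mu(V)=\Tr(T\circ V^{\otimes d})$, where $T$ permutes the tensor factors with cycle type $\mu$. Since $T$ commutes with $\SO(K)$, Schur's lemma gives
\begin{equation}\label{eq:expand}
p_\mu\ =\ \sum_\lambda c_\lambda\chi_\lambda,
\end{equation}
the sum being over the characters that occur in $(\C^K)^{\otimes d}$. The Haar average of $p_\mu$ is the coefficient of the trivial character. It therefore suffices to show that every other character in \eqref{eq:expand} has $\E\,\chi_\lambda(V)=0$.

Suppose that one does not. Since $0<|\lambda|\le d<2K$, Lemma \ref{lem:hooks} gives $|\lambda|=K+2\ell(\lambda)$. This number is odd and at least $K+2$, which is impossible when $d\le K$. When $d$ is even, Lemma \ref{lem:parity} gives
\[
d\ \ge\ \big(K+2\ell(\lambda)\big)+K-2\ell(\lambda)\ =\ 2K,
\]
again a contradiction. \qed

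\begin{rem}
For $K=3$, the matrix $V$ is a rotation through $\pm\pi/3$, $\pm2\pi/3$ or $\pi$, with probabilities $1/6$, $1/2$ and $1/3$. Its trace is $2$, $0$ or $-1$. The second and fourth moments of the trace are $1$ and $3$, as they should be. The sixth moment is $11$ rather than $15$, so Proposition \ref{prop:moments} can fail in degree $2K$.
\end{rem}

\section{Beyond the known support: Proof of Theorem \ref{thm:variance}}\label{sec:variance}

Write $m_j=m(\Gamma_j)$ and $X_j=D(\Gamma_j;sw)$. By Lemma \ref{lem:upper}, if the first conclusion fails then $\E\,m_j\to3/2$ along a subsequence. We pass to this subsequence.

\begin{lem}\label{lem:close}
We have $\E\,|X_j-m_j|\to0$.
\end{lem}

\begin{proof}
By \eqref{eq:gnu} and \eqref{eq:onelevel}, for each $\nu$,
\begin{equation}\label{eq:offzero}
\lim_{j\to\infty}\E\sum_{\substack{\gamma\in\Gamma_j\\ \gamma\ne0}}g_\nu(\gamma)^2\ =\ \int_\R g_\nu^2+\frac12-\frac32 .
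\end{equation}
The right side tends to $0$ as $\nu\to\infty$. Fix $\delta>0$, and let $Y_j$ be the number of non-zero $\gamma\in\Gamma_j$ with $|s(\gamma)|\ge\delta$. For large $\nu$, each such point contributes at least $\delta^2/4$ to the sum in \eqref{eq:offzero}. Hence $\E\,Y_j\to0$.

Next we majorize $|w|$ by an admissible test function. Choose $c>0$ with $g_1^2\ge1/2$ on $[-c,c]$, and set
\[
H(x):=\sup_{|y-x|\le c}|w(y)|,\qquad F:=c^{-1}\,H*g_1^2 .
\]
Then $F\in\mathcal S_1(\R)$ and $F\ge|w|$. Since $s(0)w(0)=1$ and $|s|\le1$,
\[
|X_j-m_j|\ \le\ \|w\|_\infty Y_j+\delta\,D(\Gamma_j;F).
\]
Thus $\limsup_j\E\,|X_j-m_j|\le\delta\,W_G(F)$. Now let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:variance}]
Let $Q(x)=(x-m_G)(x-m_G-2)$. For all real $x$ we have $Q(x)\ge-2\,\mathrm{dist}(x,m_G+2\Z)$. Since $m_j\in m_G+2\Z$, Lemma \ref{lem:close} gives $\liminf_j\E\,Q(X_j)\ge0$. It also gives $\E\,X_j\to3/2$. As $Q$ is a monic quadratic,
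\begin{equation}
\liminf_{j\to\infty}\Var X_j\ =\ \liminf_{j\to\infty}\big(\E\,Q(X_j)-Q(\E\,X_j)\big)\ \ge\ -Q(3/2)\ =\ \frac34,
\end{equation}
both for $m_G=0$ and for $m_G=1$. This contradicts \eqref{eq:varhyp}. The bounds for the proportions now follow from \eqref{eq:markov}.

Finally, the models of Theorem \ref{thm:main} are supported on $\Z$, so for them $X_j=m_j$. This variable takes only the values $m_G$ and $m_G+2$, and its mean tends to $3/2$. Its variance therefore tends to $3/4$, so the constant in \eqref{eq:varhyp} cannot be increased.
\end{proof}

\begin{rem}\label{rem:variance}
For real even $\psi\in\mathcal S_{1/2}(\R)$, Lemma \ref{lem:gauss} and \eqref{eq:poisson} show that the predicted variance of $D(\,\cdot\,;\psi)$ is $2\int|u|\,\widehat\psi(u)^2\,du$. For arbitrary real even Schwartz $\psi$ it is $O(\|\psi\|_2^2)$, because the positive points of the limiting process are determinantal with a Hermitian kernel and bounded density \cite{KS1}. The predicted standard deviation is thus continuous in $L^2$.

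Now take $w(x)=g_1(\delta x)$. Then $sw\in\mathcal S_{(1+\delta)/2}(\R)$, and $sw\to s$ in $L^2$ as $\delta\to0$. Since also $g_\nu\to s$ in $L^2$, the predicted variance of $D(\,\cdot\,;sw)$ tends to $2\int_{-1/2}^{1/2}|u|\,du=1/2$. In our ensemble the extra $1/4$ comes from the single term $\xi=\pm K$ in \eqref{eq:traceU}. It lies exactly at frequency $1/2$, where its square is just out of reach of the densities of range $1$.
\end{rem}

\appendix

\section{Moments of the central value}\label{app:central}

The analogue of the central $L$-value is $\Lambda(U):=\det(I-U)$.

\begin{prop}
Let $U$ be the matrix \eqref{eq:U}. Then $\E\,[\Lambda(U)p_\mu(U)]$ equals its Haar average over $\SO(2K)$ whenever $|\mu|<K$. Moreover
\begin{equation}
\E\,\Lambda(U)^2\ =\ 4K+4,\qquad\text{while}\qquad\int_{\SO(2K)}\Lambda^2\ =\ 4K+2 .
\end{equation}
\end{prop}

\begin{proof}
Let $E_j$ be the character of the $j$-th exterior power. It is a linear combination of the $p_\mu$ with $|\mu|=j$. On $\SO(2K)$ we have $E_j=E_{2K-j}$, so
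\begin{equation}\label{eq:afe}
\Lambda\ =\ 2\sum_{j=0}^{K-1}(-1)^jE_j+(-1)^KE_K .
\end{equation}
The first claim now follows from \eqref{eq:finite}. The characters $E_0,\dots,E_{K-1}$ are irreducible and distinct, and $E_K$ is the sum of two further irreducible characters \cite[Lecture 19]{FH}. So \eqref{eq:afe} shows that the Haar average of $\Lambda^2$ is $4K+2$.

For our ensemble, $\Lambda(V\oplus C)=0$, while
\[
\Lambda(-(V\oplus C))\ =\ \det(I+C)\det(I+V)\ =\ 2\det(I+V).
\]
Hence $\E\,\Lambda(U)^2=2\,\E\det(I+V)^2$. The function $\det(I+V(\theta))^2\Delta_\rho(\theta)^2$ is a trigonometric polynomial of degree at most $2+(2a-1)<2K$ in each $\theta_j$. Its mean over $\Omega^a$ therefore equals its mean over the whole torus. By the Weyl integration formula, $\E\det(I+V)^2$ is the corresponding Haar average over $\SO(K)$.

On that group, $\det(I+V)=2(E_0+\cdots+E_a)$, and these $a+1$ characters are irreducible and distinct. The average is thus $4(a+1)=2K+2$, which completes the proof.
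\end{proof}

\begin{thebibliography}{CCM}

\bibitem[CCM]{CCM} E. Carneiro, A. Chirre and M. B. Milinovich, \emph{Hilbert spaces and low-lying zeros of $L$-functions}, Adv. Math. \textbf{410} (2022); arXiv:2109.10844.

\bibitem[DS]{DS} P. Diaconis and M. Shahshahani, \emph{On the eigenvalues of random matrices}, J. Appl. Probab. \textbf{31A} (1994), 49--62.

\bibitem[ERR]{ERR} A. Entin, E. Roditty-Gershon and Z. Rudnick, \emph{Low-lying zeros of quadratic Dirichlet $L$-functions, hyper-elliptic curves and random matrix theory}, Geom. Funct. Anal. \textbf{23} (2013), 1230--1261.

\bibitem[FH]{FH} W. Fulton and J. Harris, \emph{Representation Theory: A First Course}, Graduate Texts in Mathematics 129, Springer, 1991.

\bibitem[Gao]{Gao} P. Gao, \emph{$n$-level density of the low-lying zeros of quadratic Dirichlet $L$-functions}, Int. Math. Res. Not. (2014), 1699--1728.

\bibitem[Go]{Go} D. Goldfeld, \emph{Conjectures on elliptic curves over quadratic fields}, in Number Theory, Carbondale 1979, Lecture Notes in Math. 751, Springer, 1979, 108--118.

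\bibitem[HB]{HB} D. R. Heath-Brown, \emph{The average analytic rank of elliptic curves}, Duke Math. J. \textbf{122} (2004), 591--623.

\bibitem[HM]{HM} C. P. Hughes and S. J. Miller, \emph{Low-lying zeros of $L$-functions with orthogonal symmetry}, Duke Math. J. \textbf{136} (2007), 115--172.

\bibitem[HR]{HR} C. P. Hughes and Z. Rudnick, \emph{Mock-Gaussian behaviour for linear statistics of classical compact groups}, J. Phys. A \textbf{36} (2003), 2919--2932.

\bibitem[ILS]{ILS} H. Iwaniec, W. Luo and P. Sarnak, \emph{Low lying zeros of families of $L$-functions}, Publ. Math. IH\'ES \textbf{91} (2000), 55--131.

\bibitem[KS1]{KS1} N. M. Katz and P. Sarnak, \emph{Random Matrices, Frobenius Eigenvalues, and Monodromy}, AMS Colloquium Publications 45, 1999.

\bibitem[KS2]{KS2} N. M. Katz and P. Sarnak, \emph{Zeroes of zeta functions and symmetry}, Bull. Amer. Math. Soc. \textbf{36} (1999), 1--26.

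\bibitem[LR]{LR} J. C. Lagarias and B. Rodgers, \emph{Higher correlations and the alternative hypothesis}, Q. J. Math. \textbf{71} (2020), 257--280.

\bibitem[LM]{LM} J. Li and S. J. Miller, \emph{Bounding vanishing at the central point of cuspidal newforms}, J. Number Theory \textbf{244} (2023).

\bibitem[Li]{Li} X. Li, \emph{Moments of quadratic twists of modular $L$-functions}, Invent. Math. \textbf{237} (2024), 697--733.

\bibitem[MP]{MP} R. V. Moody and J. Patera, \emph{Cubature formulae for orthogonal polynomials in terms of elements of finite order of compact simple Lie groups}, Adv. in Appl. Math. \textbf{47} (2011), 509--535.

\bibitem[RS]{RS} M. Radziwi{\l}{\l} and K. Soundararajan, \emph{Conditional lower bounds on the distribution of central values in families of $L$-functions}, Acta Arith. \textbf{214} (2024).

\bibitem[Ru]{Ru} M. Rubinstein, \emph{Low-lying zeros of $L$-functions and random matrix theory}, Duke Math. J. \textbf{109} (2001), 147--181.

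\bibitem[Sm]{Sm} A. Smith, \emph{The Birch and Swinnerton-Dyer conjecture implies Goldfeld's conjecture}, preprint (2025).

\bibitem[St]{St} M. Stolz, \emph{On the Diaconis-Shahshahani method in random matrix theory}, J. Algebraic Combin. \textbf{22} (2005), 471--491.

\bibitem[Tao]{Tao} T. Tao, \emph{The alternative hypothesis for unitary matrices}, weblog post, What's New, May 2019.

\end{thebibliography}

\end{document}
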